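# A short proof of the Ferrari–Spohn limit for the Discrete Gaussian level lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Lubetzky proved that the top level lines of the low-temperature Discrete Gaussian model above a floor converge, after rescaling, to independent Ferrari–Spohn diffusions. We give a much shorter proof of the full theorem. The surface is compared, from above and from below, with a single step that has no boundary near it. Pinning at the wall is excluded by monotonicity alone. The proof uses no depinning theorem, no Wulff construction, and no limit theorem for conditioned or area-tilted random walks.

## 1. The theorem and what is new

Let $\mathcal E(\phi)=\sum_{v\sim v'}(\phi_v-\phi_{v'})^2$, summed over the edges of $\mathbb Z^2$, and let $\Lambda=\{1,\dots,L\}^2$. The Discrete Gaussian model above a floor is the law $\pi\propto e^{-\beta\mathcal E}$ on functions $\phi:\mathbb Z^2\to\mathbb Z_{\ge0}$ that vanish off $\Lambda$.

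Let $\chi$ be a sample of the infinite-volume measure with zero boundary conditions and no floor, and let $o$ be the origin. Put
$$p_h=\mathbb P(\chi_o=h),\qquad H=\max\{h:p_h\ge5\beta/L\},\qquad h_n=H+1-n,\qquad N_n=1/p_{h_n}.$$
The exceptional side lengths are $\mathscr B=\bigcup_{h\ge1}[\tfrac34L_h,L_h]$, where $L_h=\lceil5\beta/p_h\rceil$.

The level lines of height $h$ are the loops of dual edges separating $\{\phi\ge h\}$ from $\{\phi<h\}$. Where four such edges meet, they are split along a fixed diagonal. A loop is *large* if its length is at least $\log L$. For $L\notin\mathscr B$, with high probability (w.h.p.), the top $m$ large level lines $\mathfrak L_1,\dots,\mathfrak L_m$ have heights $h_1,\dots,h_m$ (see Lemma 7). Let $Y_n(t)$ and $\bar Y_n(t)$ be the minimum and the maximum of
$$\big\{N_n^{-1/3}y:\ 0\le y\le L/2,\ \ (L/2+tN_n^{2/3},\,y)\in\mathfrak L_n\big\}.$$

Let $-\omega_1$ be the largest zero of the Airy function, and let $\varphi(z)=\mathrm{Ai}((2/\sigma^2)^{1/3}z-\omega_1)$. The Ferrari–Spohn diffusion $\mathsf{FS}_\sigma$ [FS] is the stationary diffusion on $(0,\infty)$ with generator $\frac{\sigma^2}2\partial_z^2+\sigma^2\frac{\varphi'}{\varphi}\partial_z$.

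**Theorem 1** (Chen–Lubetzky [CL1, Theorem 1.1]). *Let $\beta$ be large enough and let $\sigma>0$ be given by (4.4). Fix $m\ge1$ and $A\ge1$. As $L\to\infty$ outside $\mathscr B$, the vector $(Y_1,\dots,Y_m)$ converges in law, for the uniform norm on $[-A,A]$, to $m$ independent copies of $\mathsf{FS}_\sigma$. Moreover $\max_{n\le m}\|\bar Y_n-Y_n\|_\infty\to0$ in probability.*

### Previous work

Entropic repulsion in this model was established in [BEF]. Lubetzky, Martinelli and Sly [LMS] found the height of the plateau and conjectured fluctuations of order $L^{1/3+o(1)}$. To my knowledge the only proof of Theorem 1 is that of [CL1]. The sequel [CL2] builds on it to treat $L\in\mathscr B$ and the corners of the box. Related methods are used for the Solid-On-Solid model in [CLMST, CKL, CHKS].

The proof in [CL1] studies polymers in random domains with rough boundaries. It adapts the surface tension theory of [DKS], the Wulff-shape growth scheme of [CLMST], cone-point Ornstein–Zernike theory, and the depinning theorem of [IST]. It then applies the half-plane random walk estimates of [IOVW] and the invariance principle for area-tilted walks of [IOSV].

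### What is new

The statement is due to [CL1]. The contribution here is a proof that needs none of the results just listed. It rests on four changes.

1. **A wall outside the box (§7).** We continue the field below $\Lambda$ and condition its step to stay above a line lying slightly *outside* $\Lambda$. This event depends only on sites outside $\Lambda$, so inside $\Lambda$ it only changes the boundary values. Zero is the lowest possible boundary value, so the result dominates $\pi$. This replaces depinning.
2. **One reference field (§3).** A disagreement percolation lemma compares $\phi$ directly with a step in a huge straight strip. We never study an interface in a rough domain.
3. **Brownian motion first (§4).** The step is coupled to Brownian motion before the floor or the wall is imposed. All conditioning and tilting is then done on Brownian motion.
4. **One explicit barrier (§6).** Sliding one convex curve of small slope replaces the growth of Wulff shapes. The same proposition gives both the sliding step and the sharp upper bound.

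Several ideas are borrowed. From [CL1] come the two-sided monotone strategy, the separation of scales, the use of whole components of nonzero gradients as polymers, and the devices of dropping part of the floor and conditioning on monotone events. The cell-by-cell treatment of the floor, growth by local pushes, and lowering the floor to handle lower levels follow [CLMST, LMS, CL1]. Cutting a step into independent pieces is classical [DKS], and I take the device that makes the weights positive from [IST]. Disagreement percolation is due to van den Berg [vdB]. A comparison between a wall and a conditioned interface, in the opposite direction, is used in [CGL].

## 2. Inputs and conventions

Constants $c,C>0$ may depend on $\beta$ and $m$ unless they are called absolute. A random field is *Gibbs in* a finite set $D$ if its conditional law on $D$, given the rest, is proportional to $e^{-\beta\mathcal E}$ on $\mathbb Z^D$. No floor is imposed unless one is mentioned.

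### Cited results

We use three facts about the model.

**(I1)** (FKG.) Finite-volume Gibbs measures with site-dependent floors, possibly $-\infty$, are positively associated. They are stochastically increasing in the floors and in the boundary values.

**(I2)** [LMS, Theorem 3.1]. For $\beta$ large, $h\ge2$ and $v\ne o$,
$$e^{-Ch/\log h}\le p_h/p_{h-1}\le e^{-ch/\log h},\qquad \mathbb P(\chi_v=h\mid\chi_o=h)\le e^{-ch/\log h}.$$
(A stronger two-point bound is stated in [LMS]. As noted in [CL1, §2.1], the one above is what is proved there.)

**(I3)** [LMS, Theorem 2]. There is $\epsilon_\beta$, tending to $0$ as $\beta\to\infty$, such that w.h.p. the following hold. At most $\epsilon_\beta L^2$ sites of $\Lambda$ have $\phi<H$. For each $1\le h\le H$ there is a unique level line of height $h$ and length at least $\log^2L$, and it encloses area at least $(1-\epsilon_\beta)L^2$.

We use (I2) only through the following consequences. For $n\le m+1$,
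$$(\log L)^c\le H\le\tfrac12\log L,\qquad L^c\le N_n\le \frac L{5\beta},\qquad L^{-C}\le p_{H+1}\le\frac{(15/4+o(1))\beta}L. \tag{2.1}$$
The last inequality is the hypothesis $L\notin\mathscr B$. Also, there is $\alpha=\alpha(L)$, smaller than every power of $1/\log L$, such that
$$p_h/p_{h-1}\le\alpha,\qquad \mathbb P(\chi_v=h\mid\chi_o=h)\le\alpha\qquad(h\ge H-m,\ v\ne o). \tag{2.2}$$
In [LMS], $H$ is defined using $\mathbb P(\chi_o\ge h)$. By (2.1) and (2.2), the two definitions agree for large $L\notin\mathscr B$.

Besides textbook probability, we use the Kotecký–Preiss expansion, stated in §4, and the following strong approximation.

**(I4)** (Sakhanenko [Sa].) Let $S_i$ be the partial sums of i.i.d. centred variables $\zeta$ with $\operatorname{Var}\zeta\ge c$ and $\mathbb Ee^{|\zeta|}\le C$. They can be coupled with a Brownian motion $B$ of the same variance so that $\mathbb P(\max_{i\le J}|S_i-B_i|\ge s)\le C'Je^{-c's}$ for all $s$. Here $c',C'$ depend only on $c,C$.

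### Negligible events

Put $r=\lceil\log^{20}L\rceil$. An event is *negligible* if its probability is $O(e^{-cr})$. This property survives a union of polynomially many events. It also survives conditioning on an event of probability at least $e^{-C\log^{10}L}$.

### Paths, loops and phases

Add to each face of $\mathbb Z^2$ the diagonal that the splitting rule leaves uncrossed. Adjacency, paths and clusters of *sites* refer to the resulting triangular lattice. Distances are in $\ell^\infty$, and $B(v)$ is the ball of radius $r$ around $v$.

A *loop* $\Gamma$ is the boundary of a finite connected set $\operatorname{int}\Gamma$ with connected complement. Its length $|\Gamma|$ is the number of edges of $\mathbb Z^2$ that it crosses. It is an *up $j$-loop* of a field if the field is $\ge j$ on the adjacent sites inside and $<j$ on the adjacent sites outside. It is a *down $j$-loop* if the reverse holds. These are exactly the closed level lines of height $j$.

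A site is *$j$-high* if it is joined to distance $r$ by a path on which the field is $\ge j$. It is *$j$-low* if it is joined to distance $r$ by a path on which the field is $<j$. We write

- $\psi\gtrsim j$ on $U$ if no site of $U$ is $j$-low for $\psi$, which is an increasing event;
- $\psi\lesssim j$ on $U$ if no site of $U$ is $(j+1)$-high for $\psi$, which is a decreasing event.

The *rim* of a finite set $R$ consists of its sites within distance $3r$ of $R^c$. The rest of $R$ is denoted $R^\circ$. We need two geometric facts.

**(G1)** If $\psi\gtrsim j$ on $B(v)$, then $B(v)$ contains a $j$-high site in the column of $v$. In particular, $\psi\lesssim j-1$ fails on $B(v)$. Indeed, no path with $\psi<j$ crosses $B(v)$ vertically, so by the Hex lemma a path with $\psi\ge j$ crosses it horizontally.

**(G2)** A path from $R^\circ$ to $R^c$ visits, before leaving $R$, a site $v$ such that $B(v)$ lies in the rim, and it joins $v$ to distance $r$. Take $v$ at distance $r+1$ from $R^c$.

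## 3. Comparing fields

A *free field* is either $\chi$ plus a constant, or a mixture of floorless Gibbs measures in finite sets $V$ with the following property: every site of $V^c$ is joined to infinity in $V^c$ by a path on which the boundary condition is constant. No level line of such a field surrounds a site of $V^c$.

**Lemma 2.** *Let $\Gamma_1,\dots,\Gamma_k$ be loops with disjoint interiors. Under $\pi$, the probability that they are all down $j$-loops is at most $e^{-\beta\sum|\Gamma_i|}$. For a free field the same bound holds for down loops and for up loops.*

*Proof.* Raising the interiors of down loops by one is injective, respects the floor, and lowers $\mathcal E$ by at least $\sum|\Gamma_i|$. Without a floor, up loops are symmetric. ∎

Sum this bound over the loops around a site $v$. For a free field, it follows that the event
$$v\text{ lies in a finite cluster of }\{\psi\ge j\}\text{ or }\{\psi<j\}\text{ of diameter at least }r \tag{3.1}$$
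is negligible. Passing to the limit from finite boxes, we get $0\lesssim\chi\lesssim0$ on any given set of polynomial size, outside a negligible event.

Call a loop *small* if its interior lies in a ball of radius $r$. A field has *rare down $j$-loops* if any small loops with disjoint interiors are all down $j$-loops with probability at most $e^{-(\beta-2)\sum|\Gamma_i|}$. Rare up loops are defined in the same way.

**Lemma 3.** *Let $\phi_1$ and $\phi_2$ be independent. Suppose that $\phi_1$ has rare down $j$-loops and $\phi_2$ has rare up $(j+1)$-loops. Then for each $v$ the following event is negligible: $\phi_1\gtrsim j$ and $\phi_2\lesssim j$ on $B(v)$, and a path on which $\phi_1<\phi_2$ joins $v$ to distance $r$.*

*Proof.* Stop the path when it reaches distance $r$. At each of its sites, $\phi_1<j$ or $\phi_2\ge j+1$. So each site lies inside a small down $j$-loop of $\phi_1$ or a small up $(j+1)$-loop of $\phi_2$.

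Take a minimal family of such loops whose interiors cover the path. No interior contains another, so loops of the same field have disjoint interiors. Two loops of the family touch whenever their interiors overlap or are adjacent. Their union is therefore a connected set of $k\ge r$ dual edges surrounding $v$.

There are at most $C^k$ such sets, with $C$ absolute. Each comes from at most $3^k$ families, because a family is determined by recording whether each edge belongs to a loop of $\phi_1$, of $\phi_2$, or of both. By independence, the probability is at most $\sum_{k\ge r}(3Ce^{2-\beta})^k$. ∎

Say that $\psi$ is *below* $\phi$ in a finite set $R$ if the following holds for every $D\subset R$. Whenever $\psi\le\phi$ on the sites adjacent to $D$, the law of $\psi|_D$ given $\psi|_{D^c}$ is stochastically dominated by the law of $\phi|_D$ given $\phi|_{D^c}$.

**Lemma 4.** *Let $\phi$ and $\psi$ be independent fields, with $\psi$ below $\phi$ in $R$. Then there is a field $\psi'$ with the law of $\psi$, equal to $\psi$ off $R$, such that $\psi'\le\phi$ at every site of $R$ that is not joined to $R^c$ by a path on which $\phi<\psi$. The same holds with all inequalities reversed.*

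*If $\phi\sim\pi$ and the lemma is applied to independent fields $\psi_1,\dots,\psi_m$ in disjoint, non-adjacent sets, then the $\psi_n'$ can be taken independent.*

*Proof.* Reveal both fields on $R^c$. Whenever a revealed site has $\phi<\psi$, reveal both fields at its neighbours. Let $D$ be the set left unrevealed at the end. Then $\psi\le\phi$ on the sites adjacent to $D$, and every revealed site with $\phi<\psi$ is joined to $R^c$ by a path of such sites.

The event $\{D=D_0\}$ is determined by the two fields off $D_0$. Hence, given what was revealed, the fields on $D$ have their usual conditional laws, and these are ordered. Keep $\phi$, and resample $\psi|_D$ from a monotone coupling, conditionally on $\phi|_D$.

With several sets, explore them all first. The restrictions of $\phi$ to the unrevealed sets are then conditionally independent, and so are the resampled fields. ∎

**Corollary 5.** *Let $\psi$ be a free field and $Q$ a square of polynomial size. Suppose that $\psi$ is Gibbs in $Q$ conditionally on a $\sigma$-field $\mathcal G$. Let $\mathcal A$ be a decreasing event determined by the heights in $Q^\circ$. Let $\mathcal C\in\mathcal G$, and suppose that on $\mathcal C$, outside a negligible event, $\psi\gtrsim j$ on $Q$. Then on $\mathcal C$, outside a negligible event,*
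$$\mathbb P(\psi\in\mathcal A\mid\mathcal G)\le\mathbb P(j+\chi\in\mathcal A)+O(e^{-cr}).$$
*If $\gtrsim$ is replaced by $\lesssim$, the reverse inequality holds.*

*Proof.* Take $\chi$ independent of everything else. Apply Lemma 4 conditionally on $\mathcal G$; its hypothesis holds by (I1). The error is at most the conditional probability that a path with $\psi<j+\chi$ joins $Q^\circ$ to $Q^c$. By (G2) and Lemma 3, the expectation of this error on $\mathcal C$ is $O(e^{-cr})$. Now apply Markov's inequality. The second statement is symmetric. ∎

The next lemma is a Peierls bound in the presence of the floor, proved as in [CLMST, LMS].

**Lemma 6.** *Let $j\ge H-m$. Under $\pi$, loops $\Gamma_i$ with disjoint interiors are all up $j$-loops with probability at most*
$$\exp\Big(-(\beta-1)\sum|\Gamma_i|+1.01\,p_{j\wedge(H+1)}\sum|\operatorname{int}\Gamma_i|\Big).$$
*In particular, $\phi$ has rare up $j$-loops.*

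*Proof.* Call the event $\mathcal U$. Let $D$ be the union of the interiors, without the sites adjacent to the loops. Lowering the interiors by one shows that
$$\pi(\mathcal U,\ \phi\ge1\text{ on }D)\le e^{-\beta\sum|\Gamma_i|}.$$
The event $\mathcal U$ is determined off $D$, and it forces $\phi\ge j$ next to $D$. Let $\psi$ be the free field in $D$ with zero boundary values. By (I1),
$$\pi(\phi\ge1\text{ on }D\mid\mathcal U)\ge\prod_{v\in D}\big(1-\mathbb P(\psi_v\le-j)\big).$$

For $i\ge1$, raising the interior of a down $0$-loop around $v$ gives $\mathbb P(\psi_v\le-i)\le e^{-1}\mathbb P(\psi_v\le-i+1)$. Hence $\mathbb P(\psi_v\le-j)\le e^{-j}=o(r^{-2})$. We use this for the $O(r^2\sum|\Gamma_i|)$ sites within distance $5r$ of the loops. For the other sites, Corollary 5, (2.1) and (2.2) give $\mathbb P(\psi_v\le-j)\le(1+o(1))p_{j\wedge(H+1)}$. ∎

**Lemma 7.** *Fix $\epsilon_0\in(0,1/100)$. If $\beta$ is large enough, then w.h.p.:*

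1. *$\phi\lesssim H$ everywhere, and the large level lines of height at least $h_m$ are exactly the $m$ loops given by (I3);*
2. *$\phi\gtrsim H$ on the set of sites at distance at least $\epsilon_0L$ from $\Lambda^c$.*

*Proof.* The partition function of $\pi$ is at least $1$. Keeping only the edge below each site of $\Lambda$, we get
$$\mathbb Ee^{\beta\mathcal E(\phi)/2}\le\Big(\sum_ke^{-\beta k^2/2}\Big)^{L^2}\le2^{L^2}.$$
So w.h.p. $\max\phi\le\mathcal E(\phi)\le2L^2/\beta$.

(1) A loop in $\Lambda$ has $|\operatorname{int}\Gamma|\le\min(L^2,|\Gamma|^2/16)\le L|\Gamma|/4$. By Lemma 6 and (2.1), for each $j\ge H+1$ it is an up $j$-loop with probability at most $e^{-\beta|\Gamma|/20}$. The same bound holds for $h_m\le j\le H$ when $|\Gamma|\le\log^2L$. By Lemma 2 it holds for all down loops. A union bound over $j\le L^2$ and $|\Gamma|\ge\log L$ excludes all these loops. Together with (I3), this proves (1).

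(2) For a square $S=\{k+1,\dots,L-k\}^2$ with $1\le k\le\epsilon_0L/2$, let
$$\operatorname{cost}(S)=\sum_{v\in S,\ v'\notin S,\ v\sim v'}\Big(4(\phi_v-\phi_{v'})^2+2\cdot\mathbf 1\{\phi_v<H\}\Big),$$
where the sum is over edges of $\mathbb Z^2$. W.h.p. these costs add up to at most $(8/\beta+4\epsilon_\beta)L^2$. For large $\beta$, some $S$ therefore has cost at most $\epsilon_0L/4$.

Suppose a site at distance at least $\epsilon_0L$ from $\Lambda^c$ is joined to $\Lambda^c$ in $\{\phi<H\}$. Let $\Gamma$ be the outer boundary of its cluster in $\{\phi<H\}\cap S$. Then $|\Gamma|\ge\epsilon_0L/2$. Raise $\phi$ by one inside $\Gamma$. Each edge of $S$ crossed by $\Gamma$ loses at least one unit of energy. Each edge leaving $S$ and crossed by $\Gamma$ gains at most its term in $\operatorname{cost}(S)$, minus one. So $\mathcal E$ drops by at least $|\Gamma|-\operatorname{cost}(S)\ge|\Gamma|/2$.

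For a fixed loop $\Gamma$, such a drop has probability at most $e^{-\beta|\Gamma|/2}$. So w.h.p. no such site exists. An $H$-low site that is not joined to $\Lambda^c$ in $\{\phi<H\}$ lies inside a large down loop, and these were excluded in (1). ∎

## 4. The free step

### 4.1 Independent pieces

Let $V=\{1,\dots,\ell-1\}\times\{-M,\dots,M\}$ and $|k|<M$. Consider the floorless Gibbs measure in $V$ with boundary values $\mathbf 1\{y>k\}$ for $x\ge\ell$, and $\mathbf 1\{y>0\}$ elsewhere.

For a height function $g$, let $\partial g$ be the set of dual edges across which $g$ changes. Two dual edges are connected if they share a vertex; no splitting is done here. The gradient of a configuration $\psi$, restricted to one component of $\partial\psi$, is still curl-free. So $\psi$ decomposes uniquely as $\gamma+\sum g_i$. The *step* $\gamma$ has the boundary values of $\psi$, the $g_i$ are supported in $V$, and the sets $\partial\gamma,\partial g_i$ are connected and vertex-disjoint. Their energies add.

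A finite connected set $P$ of dual edges has weight $\sum_{g:\,\partial g=P}e^{-\beta\mathcal E(g)}\le(3e^{-\beta})^{|P|}$. The theorem of Kotecký and Preiss [KP], with clusters grouped by their union, therefore gives numbers $\Phi(P)$ with the following properties. They are invariant under lattice symmetries. For any finite set $U$ of dual vertices, the partition function of vertex-disjoint families with vertices in $U$ is $\exp\sum_{P\subset U}\Phi(P)$. Finally, for an absolute $c_0$ and every dual vertex $u$,
$$\sum_{P\ni u}|\Phi(P)|\,e^{(\beta-c_0)|P|}\le1. \tag{4.1}$$

Let $\mathsf S=\{0<x<\ell\}$, and let $\mathsf V(\gamma)$ be the set of vertices of $\partial\gamma$ in $\mathsf S$. In $\mathcal E(\gamma)$, count only the dual edges with midpoint in $0<x\le\ell$. Sum out the $g_i$ and let $M\to\infty$. By (4.1) and dominated convergence, the law of $\gamma$ converges in total variation to the law proportional to
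$$w(\gamma)=\exp\Big(-\beta\mathcal E(\gamma)-\sum_{P\subset\mathsf S,\ P\cap\mathsf V(\gamma)\ne\emptyset}\Phi(P)\Big).$$

Put $\kappa=\sum_{P\ni u}|\Phi(P)|$. For $P$ meeting $\mathsf V(\gamma)$, put
$$\Psi(P)=|\Phi(P)|\,|P\cap\mathsf V(\gamma)|-\Phi(P)\mathbf 1\{P\subset\mathsf S\}\in[0,1].$$
Then
$$w(\gamma)=\sum_{\mathcal P}e^{-\beta\mathcal E(\gamma)-\kappa|\mathsf V(\gamma)|}\prod_{P\in\mathcal P}\big(e^{\Psi(P)}-1\big),$$
where $\mathcal P$ ranges over finite families of sets meeting $\mathsf V(\gamma)$. We regard the summand, which is nonnegative, as the weight of the pair $(\gamma,\mathcal P)$.

An integer $0<x<\ell$ is a *cut* if the vertical line at $x$ meets $\partial\gamma$ exactly once and meets no member of $\mathcal P$. The cuts divide $(\gamma,\mathcal P)$ into pieces, which we consider up to translation. Pieces can be concatenated freely, and the weight is a product over the pieces. Only the first and the last piece see the indicator $\mathbf 1\{P\subset\mathsf S\}$. So all the other pieces, called *middle* pieces, have the same weight function.

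Consider a piece $\omega$ of width $\xi$ and vertical displacement $\eta$. Suppose it has $i$ edges of $\partial\gamma$, counting the one at its right end but not the one at its left end. Suppose its members of $\mathcal P$ have $i'$ edges in total. Its *defect* is $d=i+i'-\xi$. Every column contains an edge of $\partial\gamma$, every column that is not a cut contains a further edge, and at least $|\eta|$ edges are vertical. Hence
$$d\ge\xi-1+|\eta|.$$

Let $\hat w(\omega)$ be the weight of the piece multiplied by $e^{(\beta+\kappa)\xi}$. The only piece with $d=0$ is a single flat edge, and it has $\hat w=1$. For each kind of piece (first, middle, last, or an entire step without cuts), there is an absolute $c_1$ such that
$$\sum_{\omega\text{ of defect }d}\hat w(\omega)\le e^{-(\beta-c_1)d}\qquad(d\ge1). \tag{4.2}$$
To see this, fix $\xi,i,i'$. The steps contribute at most $(Ce^{-\beta})^i$, with $C$ absolute. The piece contains between $\xi$ and $i$ vertices of $\mathsf V(\gamma)$, so the factors involving $\kappa$ contribute at most $1$. By (4.1), the families $\mathcal P$ contribute at most
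$$e^{-(\beta-c_0)i'}\exp\Big(\sum_P2\Psi(P)e^{(\beta-c_0)|P|}\Big)\le e^{-(\beta-c_0)i'}e^{4i}.$$
Including the factor $e^{\beta\xi}$, the total is at most $C^{d+\xi}e^{-\beta d}$ with a new absolute $C$. Since $\xi\le d+1$ and there are at most $(d+1)^2$ triples $(\xi,i,i')$, this proves (4.2).

Put $\theta_0=\beta-c_1-10$. For $|\theta|\le\theta_0$, by (4.2) there is a unique $f(\theta)>0$ for which
$$\mathbb P_\theta(\omega)=\hat w(\omega)\,e^{\theta\eta-f(\theta)\xi}$$
is a probability measure on middle pieces. It gives defect $d$ probability at most $e^{-10d}$. The function $f$ is even by reflection, and smooth by the implicit function theorem. Differentiating gives
$$f'=\frac{\mathbb E_\theta\eta}{\mathbb E_\theta\xi},\qquad \sigma_\theta^2:=f''=\frac{\mathbb E_\theta(\eta-f'\xi)^2}{\mathbb E_\theta\xi}.$$
Thus $|f'|\le1/100$ and $c\le\sigma_\theta^2\le1$.

Pair each piece with its mirror image, and keep only the piece consisting of one unit step up. This gives $\mathbb E_{\theta_0}\eta\ge2\sinh(\theta_0)e^{-\beta-\kappa-f(\theta_0)}$. Hence
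$$f'(\theta_0)\ge s_*:=\tfrac14e^{-c_1-10}, \tag{4.3}$$
and $s_*$ **does not depend on $\beta$**. The constant in Theorem 1 is given by
$$\sigma^2=f''(0)=\mathbb E_0\eta^2/\mathbb E_0\xi. \tag{4.4}$$

### 4.2 Coupling with Brownian motion

A *frame* consists of an index $n\le m+1$, a level $1\le h\le h_n$, a tilt $|\theta|\le\theta_0$, an origin $(x_0,y_0)\in\mathbb R^2$, and a number $2\le T\le\log^7L$. All estimates below are uniform over frames. Write $N=N_n$, and give the site $(x,y)$ the coordinates
$$t=\frac{x-x_0}{N^{2/3}},\qquad z=\frac{y-y_0-f'(\theta)(x-x_0)}{N^{1/3}}.$$
Put
$$K=\log^{15}L,\qquad b=\lceil\log^{50}L\rceil,\qquad\delta=N^{-1/20}.$$
The *box* of the frame is $R=\{|t|\le T,\ 0\le z\le K\}$. Its *window* is $W=\{|t|\le T+\frac12,\ |z|\le2K\}$. The *cells* are the translates of the open square $(r,b-r)^2$ by $b\mathbb Z^2$ that lie in $R$.

**Proposition 8.** *For each frame there are a free field $\psi$, Gibbs in $W$, and a Brownian motion $Z$ of variance $\sigma_\theta^2$ with $Z(-T-1)=0$, with the following properties.*

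*(a) Conditionally on $Z$, the field $\psi$ is still Gibbs in the union of the cells.*

*(b) Outside a negligible event, on $[-T-1,T+1]$ we have $|Z|\le K/2$, and $Z$ varies by at most $\delta/100$ on every interval of length $N^{-1/5}$.*

*(c) Outside a negligible event, $h-1\lesssim\psi\lesssim h$ on $W$, and*
$$\psi\gtrsim h\ \text{ on }W\cap\{z\ge Z(t)+\delta\},\qquad \psi\lesssim h-1\ \text{ on }W\cap\{z\le Z(t)-\delta\}.$$

*Proof.* Property (b) holds for any such Brownian motion, since $K^2/T\ge r$ and $\delta^2N^{1/5}=N^{1/10}$.

*The field.* Choose the endpoint $k$ with probability proportional to $e^{\theta k}\sum_\gamma w(\gamma)$. Then choose $(\gamma,\mathcal P)$ according to its weight. The pieces $\omega_0,\omega_1,\dots$ have law proportional to $\prod\hat w(\omega_i)e^{\theta\eta_i-f(\theta)\xi_i}$, subject to $\sum\xi_i=\ell$.

Let $J=\lceil N^{0.7}\rceil$ and let $\ell\to\infty$ with $L$ fixed. By the renewal theorem and (4.2), the total weight of the continuations of any given initial pieces converges, boundedly, to one and the same positive constant. The total weight of steps without cuts tends to zero. So $(\omega_0,\dots,\omega_J)$ converges in total variation to a sequence of independent pieces. In the limit, $\omega_1,\dots,\omega_J$ have law $\mathbb P_\theta$, and $\omega_0$ has defect $d$ with probability at most $2e^{-10d}$.

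Take $\ell$, and then $M=M(k)$, so large that both total variation errors are at most $e^{-r}$. Let $\psi$ be $h-1$ plus the resulting mixture of Gibbs measures, translated so that the step starts at a site nearest to $(t,z)=(-T-1,0)$. We may assume that every $V$ in the mixture contains $W$.

*A first Brownian motion.* Outside a negligible event, all of $\omega_0,\dots,\omega_J$ have defect at most $N^{0.1}$. By Bernstein's inequality we may also assume that $|\xi_1+\dots+\xi_i-i\,\mathbb E_\theta\xi|\le N^{0.4}$ for all $i\le J$. Apply (I4), with $s=N^{0.1}$, to the variables $\eta_i-f'(\theta)\xi_i$. They are centred and have variance $\sigma_\theta^2\,\mathbb E_\theta\xi$.

After rescaling, the errors are $o(N^{-1/5})$ in $t$ and $o(\delta)$ in $z$. Using (b), we obtain a Brownian motion $Z^0$ such that, outside a negligible event, every point of $\partial\gamma$ with $|t|\le T+1$ has $|z-Z^0(t)|<\delta/20$.

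The sets $\{\psi\ge h+1\}$ and $\{\psi<h-1\}$ are finite, so (3.1) gives $h-1\lesssim\psi\lesssim h$. By (3.1) again, the $h$-high and $h$-low sites in and near $W$ belong to infinite clusters. They therefore lie on the upper and lower side, respectively, of the infinite level line of height $h$. That line is contained in $\partial\gamma$. This proves (c) for $Z^0$, with $\delta/20$ in place of $\delta$.

*Resampling.* Let $\mathcal G_0$ be generated by the values of $\psi$ within distance $r$ of the columns $x\in b\mathbb Z$. Draw $Z$ from the conditional law of $Z^0$ given $\mathcal G_0$, conditionally independently of everything else. Then $Z$ is a Brownian motion, and (a) holds.

For each column $x\in b\mathbb Z$ meeting $W$, let $z_x$ be the $z$-coordinate of its lowest $h$-high site in $W$. This is $\mathcal G_0$-measurable. By the previous step and (G1), outside a negligible event, $|z_x-Z^0|\le\delta/10$ at all these columns. The same is true of $Z$, which has the same joint law with $(z_x)$. By (b), $|Z-Z^0|\le\delta/4$ throughout the window. This gives (c). ∎

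### 4.3 The floor is an area tilt

Let $\mathsf F$ be the event that $\psi\ge h-h_n$ on $Q^\circ$ for every cell $Q$. Since $h\le h_n$, this floor is no higher than the floor of $\pi$. Integrals in $t$ are over $[-T,T]$.

**Lemma 9.** *Uniformly over events $\mathcal A$ determined by $Z$,*
$$\mathbb P(\mathsf F\cap\mathcal A)=(1+o(1))\,\mathbb E\big[e^{-\int\max(Z,0)\,dt};\,\mathcal A\big]+O(e^{-cr}).$$

*Proof.* Let $q_j$ be the probability that $j+\chi<h-h_n$ somewhere in $Q^\circ$. For $j=h-1$ this means $\chi_v\le-h_n$ at some site, and for $j=h$ it means $\chi_v\le-h_n-1$. We have $|Q^\circ|=(1-O(r/b))b^2$ and $b^2\alpha\le r/b$. So Bonferroni's inequalities, the symmetry of $\chi$ and (2.2) give
$$q_{h-1}=(1+O(r/b))\,b^2/N,\qquad q_h=O(r/b)\,b^2/N.$$

Let $\mathcal G$ be generated by $Z$ and the values of $\psi$ off the cells. Given $\mathcal G$, the cells are independent, by Proposition 8(a). Let $q(Q)$ be the conditional probability that the floor is violated in $Q^\circ$. By Corollary 5 and Proposition 8(c), the following hold outside a negligible event, up to errors $O(e^{-cr})$:

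- $q(Q)\le q_{h-1}$ for every cell;
- $q(Q)=q_{h-1}$ for the cells lying below $Z-\delta$;
- $q(Q)\le q_h$ for the cells lying above $Z+\delta$.

There are $O(TK)N/b^2$ cells in all. By Proposition 8(b), the number lying below $Z-\delta$ is $\big(\int\max(Z,0)\,dt+O(T\delta)\big)N/b^2$. The number lying neither below $Z-\delta$ nor above $Z+\delta$ is $O(T\delta)N/b^2$. Since $TKr/b\to0$, outside a negligible event
$$\mathbb P(\mathsf F\mid\mathcal G)=\prod_Q(1-q(Q))=\exp\Big(-\int\max(Z,0)\,dt+o(1)\Big).$$
Integrate this over $\mathcal A$. ∎

## 5. Area-tilted Brownian motion

Let $Z$ be as in Proposition 8, and let $I\subset[0,\infty)$ be an interval. Let $\mathbb Q_{T,I}$ be the law of $Z$ on $[-T,T]$, reweighted by
$$e^{-\int Z\,dt}\;\mathbf 1\{Z\ge0\text{ on }[-T,T],\ Z(\pm T)\in I\}.$$
Let $\mathcal Z_{T,I}$ be the normalizing constant. The following facts are standard in substance [FS, ISV].

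**Lemma 10.**

*(a) If $I=[a,\infty)$ with $a\ge1$, then $\mathcal Z_{T,I}\ge e^{-C(a^2+aT)}$.*

*(b) If $I=[a,\infty)$ with $a=\sigma_\theta^2T^2$, and $T$ is large, then $\mathbb Q_{T,I}(Z(0)>0.6a)\le e^{-T^2/2}$.*

*(c) Let $\theta=0$ and $T\to\infty$. Suppose that $I=[0,\epsilon]$ is fixed, or that $I=[a,\infty)$ with $1\le a=o(\sqrt T)$. Then $\mathbb Q_{T,I}$, restricted to $[-A,A]$, converges in total variation to $\mathsf{FS}_\sigma$.*

*Proof.* (a) Require that $Z(-T)\in[a+1,a+2]$ and that $Z$ then stays in $[a,a+3]$.

(b) First omit the constraint $Z\ge0$. By the Cameron–Martin formula, the tilted path is the linear interpolation of its endpoints, minus the parabola $\sigma_\theta^2(T^2-t^2)/2$, plus an independent Brownian bridge. The endpoints are $a+s_\pm$, where $s_\pm\ge0$ have density proportional to
$$\exp\Big(-T(s_-+s_+)-\frac{2as_-+s_-^2}{2\sigma_\theta^2}-\frac{(s_+-s_-)^2}{4T\sigma_\theta^2}\Big).$$
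This expression is at most $e^{-T(s_-+s_+)}$, and it is at least $c$ on $[0,T^{-2}]^2$. So $\max s_\pm>T$ has probability at most $CT^4e^{-T^2}$. The bridge exceeds $T^{3/2}$ in absolute value with probability at most $2e^{-T^2}$.

Outside these two events, $Z\ge a/2-T^{3/2}>0$ and $Z(0)\le a/2+T+T^{3/2}\le0.6a$. Restoring the constraint $Z\ge0$ therefore costs at most a factor $2$.

(c) The operator $\mathcal H=-\frac{\sigma^2}2\partial_z^2+z$ on $L^2(0,\infty)$, with a Dirichlet condition at $0$, has discrete spectrum. Its ground state is $\varphi$, which we normalize. Let $E_0$ be the corresponding eigenvalue, and put $\Pi_t=e^{-t(\mathcal H-E_0)}$.

Let $\mathbb M$ be the Brownian path measure on $[-A,A]$ with Lebesgue initial point, weighted by $e^{-\int_{-A}^AZ}\mathbf 1\{Z\ge0\}$. By the Feynman–Kac formula, the restriction of $\mathbb Q_{T,I}$ has density proportional to $u_-(Z(-A))\,u_+(Z(A))$ with respect to $\mathbb M$, where
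$$u_-=\Pi_{T-A}(\mathfrak g\mathbf 1_I),\qquad u_+=\Pi_{T-A-1}(\Pi_1\mathbf 1_I),$$
and $\mathfrak g$ is the density of $Z(-T)$. The law $\mathsf{FS}_\sigma$ has the same form with $u_\pm=\varphi$.

The bilinear map from $(u_-,u_+)$ to measures is bounded from $L^2\times L^2$ to total variation. So it suffices to show that $u_\pm/\langle u_\pm,\varphi\rangle\to\varphi$ in $L^2$. The functions $\mathfrak g\mathbf 1_I$ and $\Pi_1\mathbf 1_I\le Ce^{-z}$ are bounded in $L^2$. By the spectral gap, $\|u_\pm-\langle u_\pm,\varphi\rangle\varphi\|_2\le Ce^{-cT}$. Finally, $\langle u_\pm,\varphi\rangle$ is a positive constant in the first case, and is at least $e^{-Ca^2}$ in the second. ∎

## 6. The upper bound

From now on $\phi\sim\pi$, and we enlarge its probability space as needed.

**Proposition 11.** *Take a frame with $R\subset\Lambda$, and let $1\le a\le\log^3L$. Let $\mathsf G$ be the event that $\phi\gtrsim h-1$ on $R$ and $\phi\gtrsim h$ on $R\cap\{z\ge a\}$. There is a process $\hat Z$ on $[-T,T]$ such that:*

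1. *$\mathbb P(\hat Z\in\mathcal A)\le(1+o(1))\,\mathbb Q_{T,[a,\infty)}(\mathcal A)+O(e^{-cr})$, uniformly in $\mathcal A$;*
2. *on $\mathsf G$, outside a negligible event, $\phi\gtrsim h$ on $R\cap\{|t|\le T-1,\ z\ge\hat Z(t)+\delta\}$.*

*For finitely many frames with disjoint, non-adjacent boxes, the processes can be taken independent.*

*Proof.* Take $(\psi,Z)$ from Proposition 8, independent of $\phi$. We will condition it on $\mathsf F$ and on the decreasing event
$$\mathsf W=\{\psi\lesssim h-1\text{ on the part of the rim of }R\text{ where }z\le a+\delta\}.$$

*The conditioned law of $Z$.* Let $\mathsf E_s=\{Z\ge s\text{ on }[-T,T],\ Z(\pm T)\ge a+s\}$. Outside a negligible event,
$$\mathsf E_{3\delta}\subset\mathsf W\subset\mathsf E_{-3\delta}. \tag{6.1}$$
The first inclusion follows from Proposition 8(b),(c). For the second, suppose that $\mathsf E_{-3\delta}$ fails. Then some ball $B(v)$ in the part of the rim that defines $\mathsf W$ lies above $Z+\delta$. So $\psi\gtrsim h$ on this ball, and by (G1) the event $\mathsf W$ fails.

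Shifting a path with $|Z|\le K$ by $\pm3\delta$ changes the density of $Z(-T)$ by a factor $e^{O(K\delta)}$, and the area weight by a factor $e^{O(T\delta)}$. Both factors are $1+o(1)$. So Lemma 9 and (6.1) give, with $I=[a,\infty)$,
$$\mathbb P(\mathsf F\cap\mathsf W\cap\{Z+3\delta\in\mathcal A\})\le(1+o(1))\,\mathcal Z_{T,I}\,\mathbb Q_{T,I}(\mathcal A)+O(e^{-cr}),$$
$$\mathbb P(\mathsf F\cap\mathsf W)\ge(1-o(1))\,\mathcal Z_{T,I}-O(e^{-cr}).$$
By Lemma 10(a), $\mathcal Z_{T,I}\ge e^{-C\log^{10}L}$. Now condition $(\psi,Z)$ on $\mathsf F\cap\mathsf W$. Then $Z+3\delta$ satisfies (1), and negligible events remain negligible.

*The comparison.* Given its values off a set $D\subset R$, the conditioned field is a Gibbs measure with floors at most $0$, conditioned on a decreasing event. By (I1), it is below $\phi$ in $R$.

Suppose $\mathsf G$ holds, and let $B(v)$ lie in the rim. If $B(v)\subset\{z\ge a\}$, then $\phi\gtrsim h$ and $\psi\lesssim h$ on it. Otherwise $B(v)\subset\{z\le a+\delta\}$, and then $\phi\gtrsim h-1$ and $\psi\lesssim h-1$ on it. The events of Lemma 3 are negligible before the conditioning, and hence also after it. So by (G2), outside a negligible event, no path with $\phi<\psi$ joins $R^\circ$ to $R^c$.

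Lemma 4 now gives a copy $\psi'$ of the conditioned field with $\psi'\le\phi$ on $R^\circ$, on $\mathsf G$ and outside a negligible event. Draw $Z'$ from the conditional law of $Z$ given $\psi=\psi'$, and put $\hat Z=Z'+3\delta$. By (6.1) we may assume $\hat Z\ge0$.

Let $v$ be a site of the set in (2). If it has $z\ge a$, then it is not $h$-low, by $\mathsf G$. Otherwise $\delta\le z<a$, so $B(v)\subset R^\circ$. By Proposition 8(c), $v$ is not $h$-low for $\psi'$, and hence not for $\phi$. The independence statement follows from Lemma 4. ∎

From now on, abscissae $x$ are measured from $L/2$. We first use Proposition 11 to push the level lines down to the wall.

**Proposition 12.** *Let $n\le m+1$. W.h.p., $\phi\gtrsim h_n$ on $\{|x|\le L/100,\ N_n^{1/3}\log^3L\le y\le0.9L\}$.*

*Proof.* Write $N=N_n$. Let $\theta(x)$ be the odd function given for $x\ge0$ by
$$\theta(x)=\min\Big\{\theta_0,\ \frac{5\beta}{2L}\max(x-L/100,\,0)\Big\}.$$
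Define the barrier $G(x)=\int_0^xf'(\theta(x'))\,dx'$. It is even and convex, and it vanishes for $|x|\le L/100$. Since $N\le L/(5\beta)$,
$$G''(x)\le\sigma^2_{\theta(x)}/(2N)\quad\text{almost everywhere}. \tag{6.2}$$
Since $\theta_0<\beta$, we have $\theta(x)=\theta_0$ for $x\ge0.41L$. Put $\epsilon_0=s_*/100$. By (4.3), $G(x)\ge\epsilon_0L$ for $|x|\ge0.45L$. Define
$$U(k)=\{|x|\le0.46L,\ G(x)+k\le y\le0.9L\}.$$
The constant $\epsilon_0$ is absolute, so Lemma 7(2) applies. W.h.p.,
$$\phi\gtrsim H\quad\text{on }U(\lceil\epsilon_0L\rceil)\text{ and on }U(0)\cap\{|x|\ge0.45L\}. \tag{6.3}$$

Put $\Delta=\lceil N^{1/3}\log^2L\rceil$. Take integers $1\le h\le h_n$ and $\Delta<k\le\lceil\epsilon_0L\rceil$, and a site $v\in U(k-1)\setminus U(k)$ with abscissa $|x_0|\le0.45L$. We claim that
$$\pi\big(\phi\gtrsim h-1\text{ on }U(k-\Delta),\ \ \phi\gtrsim h\text{ on }U(k),\ \ v\text{ is }h\text{-low}\big)\le e^{-(\log^2L)/3}. \tag{6.4}$$

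Use the frame with index $n$, level $h$, tilt $\theta=\theta(x_0)$ and $T=\log L$, and put $a=\sigma_\theta^2T^2$. Choose $y_0$ so that the point $(x_0,G(x_0)+k)$ has $z=0.7a$. The frame has the slope of the barrier at $x_0$, and $\theta(x)$ changes by $o(1)$ across the box. By (6.2), for $|t|\le T$ the graph of $G+k$ satisfies
$$z\le0.7a+(\tfrac14+o(1))\,\sigma_\theta^2T^2\le a.$$
Hence $R\cap\{z\ge a\}\subset U(k)$ and $R\subset U(k-\Delta)\subset\Lambda$. So the event in (6.4) implies $\mathsf G$.

The site $v$ has $t=0$ and $z\ge0.7a-N^{-1/3}$. By Proposition 11, outside a negligible event, it can be $h$-low only if $\hat Z(0)>0.6a$. Lemma 10(b) now gives (6.4).

By a union bound, w.h.p. (6.3) holds and none of the events in (6.4) occurs. We show by induction on $h$ that then $\phi\gtrsim h$ on $U(1+h\Delta)$, for $0\le h\le h_n$. For $h=0$ this holds because $\phi\ge0$. Given the statement for $h-1$, start from $k=\lceil\epsilon_0L\rceil$, where (6.3) applies. Lower $k$ one unit at a time until $k=1+h\Delta$. Each new site is covered by (6.4) if $|x|\le0.45L$, and by (6.3) otherwise. Finally, $1+h_n\Delta\le N^{1/3}\log^3L$ by (2.1). ∎

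A second use of Proposition 11 gives the sharp bound.

**Proposition 13.** *There are independent processes $Z_1,\dots,Z_m$, each converging in law to $\mathsf{FS}_\sigma$ on $[-A,A]$, such that w.h.p., for every $n\le m$, no site with*
$$|x|\le AN_n^{2/3},\qquad N_n^{1/3}\big(Z_n(xN_n^{-2/3})+o(1)\big)\le y\le0.9L$$
*is $h_n$-low.*

*Proof.* For each $n\le m$, take the frame with
$$h=h_n,\qquad\theta=0,\qquad(x_0,y_0)=(0,\,N_n^{1/3}/\log L),\qquad T=\log^7L,$$
and let $a=\log^3L$. By (2.2), $N_{n+1}\le\alpha N_n$. So the $m$ boxes lie at different heights, and they are disjoint and non-adjacent. For the same reason, Proposition 12 for $n$ and $n+1$ shows that $\mathsf G$ holds w.h.p. in each frame.

Let $Z_n$ be the process $\hat Z$ of Proposition 11. By part (1) of that proposition, its law is within $o(1)$ of $\mathbb Q_{T,[a,\infty)}$ in total variation. It therefore converges to $\mathsf{FS}_\sigma$, by Lemma 10(c). Part (2) covers the sites in the box, and Proposition 12 covers those above it. ∎

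## 7. The lower bound

**Proposition 14.** *For each $n\le m$ there is a process $X_n$, converging in law to $\mathsf{FS}_\sigma$ on $[-A,A]$, such that w.h.p. no site with*
$$|x|\le AN_n^{2/3},\qquad y\le N_n^{1/3}\big(X_n(xN_n^{-2/3})-o(1)\big)$$
*is $h_n$-high.*

*Proof.* We use induction on $n$. Fix $\epsilon>0$ and $T\ge A+1$, independent of $L$. Take the frame with $h=h_n$, $\theta=0$ and origin $(0,-2\epsilon N_n^{1/3})$. Its box $R$ extends below $\Lambda$, and the wall $y=0$ is at $z=2\epsilon$.

W.h.p.,
$$\phi\lesssim h\quad\text{on }R. \tag{7.1}$$
For $n=1$ this is Lemma 7(1). For $n>1$ it follows from the induction hypothesis, because $R$ has width $o(N_{n-1}^{2/3})$ and height $o(N_{n-1}^{1/3})$, and $\mathsf{FS}_\sigma$ has a positive minimum on $[-A,A]$.

Take $(\psi,Z)$ from Proposition 8, independent of $\phi$. We condition it on the three events
$$\begin{aligned}
\mathsf F^*&=\{\psi\ge0\text{ on }R\},\\
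\mathsf W_1&=\{\psi\lesssim h-1\text{ on }R\cap\{z\le\delta\}\},\\
\mathsf W_2&=\{\psi\gtrsim h\text{ on the part of the rim of }R\text{ where }z\ge\epsilon\}.
\end{aligned}$$

*The conditioned law of $Z$.* By Corollary 5 with $j=h-1$, we have $\mathbb P(\psi_v<0)\le2/N$ for every $v\in R$. Only $O(TKNr/b)=o(N)$ sites of $R$ lie outside the sets $Q^\circ$. Hence $\mathsf F^*\subset\mathsf F$ and $\mathbb P(\mathsf F\setminus\mathsf F^*)=o(1)$.

As in (6.1), outside a negligible event, $\mathsf W_1\cap\mathsf W_2$ lies between the two events
$$\{Z\ge s\text{ on }[-T,T],\ Z(\pm T)\le\epsilon-s\},\qquad s=\pm3\delta.$$
The probabilities of these two events have the same positive limit. By Lemma 9, the conditioning therefore has probability bounded away from zero. Moreover, the conditioned law of $Z$ converges in total variation to $\mathbb Q_{T,[0,\epsilon]}$.

*The comparison.* The event $\mathsf W_1$ is decreasing, which is the wrong direction for FKG. However, **it depends only on sites outside $\Lambda$**. So, given its values off a set $D\subset R\cap\Lambda$, the conditioned field is the Gibbs measure with floor $0$, conditioned only on the increasing event $\mathsf W_2$. By (I1), it is above $\phi$ in $R\cap\Lambda$.

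Consider a path on which $\psi<\phi$, starting in $R^\circ\cap\Lambda$ and stopped when it leaves $R\cap\Lambda$. It cannot end in $R\setminus\Lambda$, because there $\psi\ge0=\phi$. So it ends in $R^c$. By (G2), it visits a site $v\in\Lambda$ with $B(v)$ in the rim of $R$.

This ball lies in $\{z\ge\epsilon\}$. On it we have $\psi\gtrsim h$ by $\mathsf W_2$, and $\phi\lesssim h$ by (7.1). By Lemma 6, $\phi$ has rare up $(h+1)$-loops. So Lemma 3 shows that w.h.p. there is no such path.

Lemma 4 gives a copy $\psi'$ of the conditioned field with $\phi\le\psi'$ on $R^\circ$, w.h.p. Attach $Z'$ to $\psi'$ as before. A site $v\in\Lambda$ with $|t|\le A$ and $z\le Z'(t)-\delta$ has $B(v)\subset R^\circ$. By Proposition 8(c), it is not $h$-high for $\psi'$, and hence not for $\phi$. Sites outside $\Lambda$ are never $h$-high for $\phi$.

This proves the claim with error $2\epsilon+\delta$ and limit law $\mathbb Q_{T,[0,\epsilon]}$. By Lemma 10(c), we can choose $T=T(\epsilon)$ so that this law is within $\epsilon$ of $\mathsf{FS}_\sigma$ on $[-A,A]$. Finally, let $\epsilon\to0$ slowly enough with $L$. ∎

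## 8. Proof of Theorem 1

Apply Propositions 13 and 14 with $A+1$ in place of $A$. Realize the couplings on one space, conditionally independently given $\phi$.

W.h.p. the loop $\mathfrak L_n$ has diameter much larger than $r$. So each of its edges separates an $h_n$-high site from an $h_n$-low site. By Lemma 7(2), the loop does not enter the central square described there. By the area bound in (I3), it surrounds that square. So $Y_n$ and $\bar Y_n$ are well defined. The two propositions now give, w.h.p. and uniformly on $[-A,A]$,
$$X_n-o(1)\le Y_n\le\bar Y_n\le Z_n+o(1).$$

The pair $(X_n,Z_n)$ is tight in $C[-A,A]^2$. Any limit point $(X,Z)$ satisfies $X\le Z$, and both coordinates have law $\mathsf{FS}_\sigma$. Hence $X=Z$ almost surely, and $\|Z_n-X_n\|_\infty\to0$ in probability.

It follows that $\|Y_n-Z_n\|_\infty$ and $\|\bar Y_n-Y_n\|_\infty$ tend to $0$ in probability. The processes $Z_1,\dots,Z_m$ are independent, and each converges to $\mathsf{FS}_\sigma$. This proves the theorem. ∎

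**Remark (other exponents).** In [CL1] the theorem is extended to the energy $\sum|\nabla\phi|^p$ with $p>1$. The proof above uses $p=2$ in only one place beyond (I1), (I3), (2.1) and (2.2). That place is $\operatorname{cost}(S)$ in Lemma 7, where $4(\phi_v-\phi_{v'})^2$ should be replaced by $2^p|\phi_v-\phi_{v'}|^p$. For general $p$, (I1) holds by convexity. The bounds (2.1) and (2.2) follow from [LMS, Theorems 5.1 and 5.5], which give $-\log p_h\asymp h^{p\wedge2}$ and bound both quantities in (2.2) by $\exp(-ch^{(p-1)\wedge1})$. So the extension follows from the same proof, given the analogue of (I3) described in [LMS, §1.3 and §5].

## References

[BEF] J. Bricmont, A. El Mellouki, J. Fröhlich, *Random surfaces in statistical mechanics: roughening, rounding, wetting*, J. Stat. Phys. 42 (1986).

[CGL] J. Chen, R. Gheissari, E. Lubetzky, *Logarithmic delocalization of low temperature 3D Ising and Potts interfaces above a hard floor*, arXiv:2409.06079.

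[CHKS] J. Chen, M. Hegde, Y. H. Kim, C. Serio, *The 1:2:3 scaling relation for SOS level lines*, arXiv:2612.07964.

[CKL] P. Caddeo, Y. H. Kim, E. Lubetzky, *On level line fluctuations of SOS surfaces above a wall*, arXiv:2309.09106.

[CL1] J. Chen, E. Lubetzky, *The limiting law of the Discrete Gaussian level lines*, arXiv:2509.04333.

[CL2] J. Chen, E. Lubetzky, *The limit shape and emergence of the Discrete Gaussian level lines*, arXiv:2606.06612.

[CLMST] P. Caputo, E. Lubetzky, F. Martinelli, A. Sly, F. L. Toninelli, *Scaling limit and cube-root fluctuations in SOS surfaces above a wall*, J. Eur. Math. Soc. 18 (2016).

[DKS] R. Dobrushin, R. Kotecký, S. Shlosman, *Wulff Construction: A Global Shape from Local Interaction*, Amer. Math. Soc., 1992.

[FS] P. L. Ferrari, H. Spohn, *Constrained Brownian motion: fluctuations away from circular and parabolic barriers*, Ann. Probab. 33 (2005).

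[IOSV] D. Ioffe, S. Ott, S. Shlosman, Y. Velenik, *Critical prewetting in the 2D Ising model*, Ann. Probab. 50 (2022).

[IOVW] D. Ioffe, S. Ott, Y. Velenik, V. Wachtel, *Invariance principle for a Potts interface along a wall*, J. Stat. Phys. 180 (2020).

[IST] D. Ioffe, S. Shlosman, F. L. Toninelli, *Interaction versus entropic repulsion for low temperature Ising polymers*, J. Stat. Phys. 158 (2015).

[ISV] D. Ioffe, S. Shlosman, Y. Velenik, *An invariance principle to Ferrari–Spohn diffusions*, Comm. Math. Phys. 336 (2015).

[KP] R. Kotecký, D. Preiss, *Cluster expansion for abstract polymer models*, Comm. Math. Phys. 103 (1986).

[LMS] E. Lubetzky, F. Martinelli, A. Sly, *Harmonic pinnacles in the Discrete Gaussian model*, Comm. Math. Phys. 344 (2016), 673–717.

[Sa] A. I. Sakhanenko, *Rate of convergence in the invariance principle for variables with exponential moments that are not identically distributed*, Trudy Inst. Mat. SO AN SSSR 3 (1984), in Russian.

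[vdB] J. van den Berg, *A uniqueness condition for Gibbs measures, with application to the 2-dimensional Ising antiferromagnet*, Comm. Math. Phys. 152 (1993).
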